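\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{The graphs cospectral with a clique extension of a large grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, contrary to a theorem of Yang, Abiad and Koolen, the $2$-clique extension of the $(t+1)\times(t+1)$-grid is not determined by its spectrum for any $t\ge2$, and we give the correct classification. For every $s$ and every $t\ge10^5$, exactly $\lfloor s/2\rfloor+1$ graphs have the spectrum of the $s$-clique extension of this grid. We also classify the graphs cospectral with the $s$-clique extension of a non-square grid whose sides exceed an absolute constant.\\[7pt]
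2010 Math. Subj. Class.: 05C50, 05C75.
\end{abstract}

\section{Introduction}\label{intro}
Shrikhande \cite{Sh} showed that the $(t+1)\times(t+1)$-grid is determined by its spectrum unless $t=3$. The main theorem of Yang, Abiad and Koolen \cite{YAK} asserts that its $2$-clique extension is determined by its spectrum when $t$ is large. We will see that this assertion is false, and we replace it by a classification valid for all clique extensions. (Definitions are in Section \ref{prelim}, and the graphs $G_h(s,t)$ are constructed in Section \ref{mates}.)

\begin{thm}\label{main}
Let $s\ge1$ and $t\ge2$. The graphs $G_h(s,t)$, $0\le h\le s/2$, are pairwise non-isomorphic and have spectrum
\begin{equation}\label{spec}
\big\{(s(2t+1)-1)^1,\ (st-1)^{2t},\ (-1)^{(s-1)(t+1)^2},\ (-s-1)^{t^2}\big\}.
\end{equation}
If $t+1\ge10^5$, then every graph with this spectrum is isomorphic to one of them.
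\end{thm}

Here $G_0(s,t)$ is the $s$-clique extension of the grid. So for $s=2$ and large $t$ there are exactly two graphs. For square grids, the question of spectral determination can now be answered for all parameters.

\begin{cor}\label{ds}
Let $s,t\ge1$. The $s$-clique extension of the $(t+1)\times(t+1)$-grid is determined by its spectrum if and only if $t=1$, or $s=1$ and $t\ne3$.
\end{cor}

The non-square case was left open in \cite{YAK}, even for $s=2$. It behaves differently.

\begin{thm}\label{main2}
There is an absolute constant $n_0$ such that the following holds for all $s\ge1$ and $m>n\ge n_0$. A graph is cospectral with the $s$-clique extension of the $(m\times n)$-grid if and only if it is the $s$-clique extension of
\begin{itemize}
\item[$(i)$] the $(m\times n)$-grid, or
\item[$(ii)$] the line graph of a strongly regular graph with parameters $(4u^2-1,2u^2,u^2,u^2)$, where $(m,n)=(2u^2+u,2u^2-u)$.
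\end{itemize}
If $m\le1.01n$, then $n\ge10^5$ suffices.
\end{thm}

\begin{remark}
$(i)$ The gap in \cite{YAK} is in the proof of Proposition 6.1 (numbering of the arXiv version). For a factor with nonadjacent slim vertices $x,x'$ and fat vertices $F_1,F_2,F_3$, it is stated there that $x'$ has no neighbor in the quasi-clique of $F_1$. This fails if $F_1$ and $F_3$ have common slim neighbors, as they do in $G_1(2,t)$.

$(ii)$ For $s=1$, Theorem \ref{main2} is due to Doob and Cvetkovi\'c; see \cite{D,DH}.
\end{remark}

One motivation comes from the Grassmann graphs $J_q(2D,D)$, whose local graphs are clique extensions of square grids. Hayat, Koolen and Riaz \cite{HKR} proved that a \emph{co-edge-regular} graph with spectrum (\ref{spec}) is $G_0(s,t)$ if $s\ge2$ and $t\ge11(s+1)^3(s+2)$. The graphs $G_h(s,t)$ with $0<h<s$ are not co-edge-regular. So their hypothesis cannot be dropped, and by Theorem \ref{main} their conclusion holds for $t+1\ge10^5$, which is a better bound when $s\ge9$. The local graphs arising in the characterization of $J_q(2D,D)$ by Gavrilyuk and Koolen \cite{GK} are co-edge-regular, so our examples do not affect that result.

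Our examples come from the switching of Wang, Qiu and Hu \cite{WQH}. Abiad and Ge \cite{AG} applied this switching to other clique extensions, with a switching set that is a clique; ours is not a clique. For the classification we follow \cite{YAK} in decomposing the graph by means of quasi-cliques, as in the theory of Hoffman graphs \cite{WN,KYY}. We obtain them without Ramsey theory, from a clique count in the style of Moon and Moser \cite{MM} and a quantitative form of Hoffman's observation \cite{H} that a vertex is adjacent to almost all or almost none of a large clique. Entrywise products have also been used to find cliques in graphs with large smallest eigenvalue in \cite{JMTZ}.

Section \ref{prelim} contains preliminaries and Section \ref{mates} the examples. In Section \ref{quasi} we construct quasi-cliques. Section \ref{square} treats the case $m\le1.01n$ and Section \ref{oblong} the case $m\ge1.01n$. The proofs are completed in Section \ref{finish}.

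\section{Preliminaries}\label{prelim}
Graphs are finite and simple. The \emph{$(m\times n)$-grid} is the line graph of $K_{m,n}$. The \emph{$s$-clique extension} of a graph replaces every vertex by a clique of order $s$, and every edge by all edges between the two corresponding cliques. A regular graph is \emph{co-edge-regular} if all pairs of distinct nonadjacent vertices have the same number of common neighbors. Two vertices are \emph{joined} if they are equal or adjacent, and $N[x]$ is the set of vertices joined to $x$.

Let $m\ge n\ge2$ and $k=m+n-1$. Except in Section \ref{mates}, $G$ is a graph on a set $X$ that is cospectral with the $s$-clique extension of the $(m\times n)$-grid. In particular $G$ is connected and regular.

To remove $s$ from all estimates, we give each vertex weight $1/s$. \emph{From now on $|U|$ denotes the weight of a set $U\subseteq X$}, so $|X|=mn$ and $|N[x]|=k$. Put $\int_Uf=\frac1s\sum_{x\in U}f(x)$ and $\ip fg=\int_Xfg$. A matrix $M$ indexed by $X$ acts by $(Mf)(x)=\int_XM(x,y)f(y)\,dy$. Products, eigenvalues and traces refer to this action, and $I$ is the identity operator. Thus $\tr M=\int_X M(x,x)\,dx$. We write $\pi_U=\one_U/|U|$ and $\pi_x=\pi_{\{x\}}$, so that $M(x,y)=\ip{\pi_x}{M\pi_y}$.

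Let $B(x,y)=1$ if $x$ and $y$ are joined, and $B(x,y)=0$ otherwise. The spectrum of $B$ is
\[
\big\{k^1,\ (m-1)^{n-1},\ (n-1)^{m-1},\ 0^{(s-1)mn},\ (-1)^{mn-k}\big\}.
\]
Let $E_\theta$ be the projection onto the eigenspace of $\theta$. Then $E_k=J/(mn)$, where $J$ is the all-one matrix. Let $F$ be the projection onto $\im B$, and put
\[
L=B+F,\qquad \phi(x)=F(x,x).
\]
Then $L\succeq0$, $L^2\succeq nL$ and $L(x,x)=1+\phi(x)$. Finally, put
\[
e(U,U')=\ip{\one_U}{B\one_{U'}},\qquad \bar e(U,U')=|U||U'|-e(U,U'),
\]
and abbreviate $e(U)=e(U,U)$ and $\bar e(U)=\bar e(U,U)$. Since $B\preceq(m-1)I+J/m$, we have the Hoffman-type bound
\begin{equation}\label{hoff}
e(U)\le(m-1)|U|+|U|^2/m.
\end{equation}

The next lemma replaces walk-regularity. Let $\tau(x)=B^3(x,x)=e(N[x])$. Its mean value is $\tau_0=m^2+n^2-1$, as in the grid.

\begin{lema}\label{diag}
We have $\int_X\phi=mn$, and for every vertex $x$:
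\begin{itemize}
\item[$(i)$] $\tau(x)=\tau_0-(m-1)(n-1)(\phi(x)-1)$;
\item[$(ii)$] $\phi(x)\le m/n$;
\item[$(iii)$] $\int_{N[x]}\phi\le m(2+\phi(x))$.
\end{itemize}
\end{lema}
\begin{proof}
First, $\int_X\phi=\rank B=mn$. Suppose that $m>n$. Let $a,b,c$ be the deviations of the diagonal entries of $E_{m-1},E_{n-1},E_{-1}$ from their means. As $E_k$, $B$ and $B^2$ have constant diagonal,
\[
(m-1)a+(n-1)b-c=0=(m-1)^2a+(n-1)^2b+c.
\]
Put $R=m(E_k+E_{m-1})$ and $\alpha(x)=R(x,x)=1+ma(x)$. Eliminating $b$ and $c$ gives
\[
\phi-1=\tfrac{m-n}{n-1}(1-\alpha),\qquad \tau-\tau_0=-(m-1)(m-n)(1-\alpha).
\]
This proves $(i)$, and $(ii)$ follows from $\alpha\ge1/n$. Since $R\succeq0$, we have $\alpha(y)\ge2R(x,y)-\alpha(x)$. Using $BR=(m-1)R+J$, we find
\[
\int_{N[x]}(1-\alpha)\le2(n-1)+(m-n-1)(1-\alpha(x)).
\]
Hence $\int_{N[x]}\phi\le2m+(m-n-1)\phi(x)$, which gives $(iii)$.

If $m=n$, the two equations hold with the terms in $b$ omitted. They give $a=c=0$, so $\phi=1$ and $\tau=\tau_0$.
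\end{proof}

\begin{lema}\label{cs}
Let $\ip\pi{B\pi}=1$ and $\psi=\ip\pi{F\pi}$. Then for every function $g$,
\begin{gather}
|\ip\pi{Bg}|\le\sqrt{(1+\psi)(\ip g{Bg}+\|g\|^2)}+\sqrt\psi\,\|g\|,\label{cs1}\\
\ip\pi{Bg}^2\le(1+2\psi)(\ip g{Bg}+2\|g\|^2).\label{cs2}
\end{gather}
\end{lema}
\begin{proof}
Write $B=L-F$. Applying the Cauchy--Schwarz inequality to $L$ and to $F$, and using $F\preceq I$, gives (\ref{cs1}). One more application gives (\ref{cs2}).
\end{proof}

\section{Graphs cospectral with the $s$-clique extension of the $(t+1)\times(t+1)$-grid}\label{mates}
Label the vertices of the $s$-clique extension of the $(t+1)\times(t+1)$-grid by triples $(a,b,i)$ with $0\le a,b\le t$ and $1\le i\le s$. Two triples are joined if they agree in $a$ or in $b$. The sets
\[
P=\{(a,0,i):a\ge1\},\qquad P'=\{(0,b,i):b\ge1\}
\]
are cliques with no edges between them.

\begin{defi}
Let $0\le h\le s$, and let $C\subseteq P$ and $C'\subseteq P'$ consist of the triples with $i\le h$. The graph $G_h=G_h(s,t)$ is obtained by deleting all edges inside $P\cup P'$ and then making $C\cup(P'\setminus C')$ and $C'\cup(P\setminus C)$ into cliques.
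\end{defi}

Note that $G_h\cong G_{s-h}$.

\begin{prp}\label{examples}
Every $G_h$ has spectrum $(\ref{spec})$. If $t\ge2$, the graphs $G_h$ with $0\le h\le s/2$ are pairwise non-isomorphic, and only $G_0$ among them is co-edge-regular.
\end{prp}
\begin{proof}
In this proof we use ordinary matrix products. Let $M_h$ be the adjacency matrix of $G_h$ plus the identity, and let $h\ge1$. Put $v=\one_C-\one_{C'}$ and $w=\one_{P\setminus C}-\one_{P'\setminus C'}$. A vertex outside $P\cup P'$ has equally many neighbors in $C$ and in $C'$, so $M_0v=ht(v+w)$. Also $v^Tv=2ht$ and $v^Tw=0$. Hence the reflection $T=I-vv^T/(ht)$ satisfies
\[
TM_0T=M_0-vw^T-wv^T=M_h.
\]
So $G_h$ is cospectral with $G_0$.

Let $t\ge2$, and partition the vertices of $G_h$ according to their closed neighborhoods. Triples with different $(a,b)$ are distinguished by the triples with $a,b\ge1$ to which they are joined. So the smallest class has $s$ vertices if $h=0$, and $h$ vertices if $1\le h\le s/2$. Finally, if $0<h<s$, then the nonadjacent vertices $(1,0,1)$ and $(1,0,s)$ have $s(t+1)$ common neighbors, while $(0,0,1)$ and $(1,1,1)$ have $2s$.
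\end{proof}

\section{The existence of quasi-cliques}\label{quasi}
Put $\gamma(y)=4+8\phi(y)$. The \emph{defect} of a vertex $y$ with respect to a set $Q$ is
\[
\partial_Q(y)=\begin{cases}|Q\setminus N[y]|&\text{if }y\in Q,\\ |Q\cap N[y]|&\text{if }y\notin Q.\end{cases}
\]
We look for large sets with small defects. If $y$ lies in exactly one of $Q$ and $Q'$, then
\begin{equation}\label{meet}
|Q\cap Q'|\le\partial_Q(y)+\partial_{Q'}(y).
\end{equation}

\begin{lema}\label{key}
Let $U\subseteq N[y]$ and $U'\subseteq X\setminus N[y]$ be nonempty. Then
\[
\frac{\bar e(U,U')}{|U||U'|}+\frac1{|U|}+\frac1{|U'|}\ge\frac2{\gamma(y)}.
\]
\end{lema}
\begin{proof}
Apply (\ref{cs2}) to $\pi=\pi_y$ and $g=\pi_U-\pi_{U'}$. Here $\ip\pi{Bg}=1$ and $\ip g{Bg}\le2\bar e(U,U')/(|U||U'|)$.
\end{proof}

\begin{prp}\label{dense}
Let $\Phi\ge1$, $\gamma_0=4+8\Phi$ and $j=\lceil4\Phi(\gamma_0+2)\rceil$. Let $W$ be a nonempty set on which $\phi\le\Phi$, and suppose that
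\[
r:=j^{-\Phi}\,e(W)/|W|-5\Phi j\ \ge\ 3\gamma_0(\gamma_0+2).
\]
Then there is a set $C\subseteq W$ with $|C|\ge r/3$ and $\partial_C\le\gamma_0$ on $C$.
\end{prp}
\begin{proof}
Let $\mathcal C_i$ be the set of $i$-tuples of pairwise joined vertices of $W$, with repetitions allowed. Give each tuple weight $s^{-i}$. Let $\kappa_i$ be the total weight, with $\kappa_0=1$, and put $\rho_i=\kappa_{i+1}/\kappa_i$. Thus $\rho_0=|W|\ge\rho_1=e(W)/|W|$. For $(y_1,\dots,y_i)\in\mathcal C_i$, let $U=W\cap\bigcap_aN[y_a]$, and if $i\ge1$ let $\pi=\frac1i\sum_a\pi_{y_a}$. Then $\int_{\mathcal C_i}|U|=\kappa_{i+1}$ and $\int_{\mathcal C_i}e(U)=\kappa_{i+2}$.

\begin{claim}
$\rho_j\ge r$.
\end{claim}
\begin{proof}
Let $\circ$ denote the entrywise product. For $M\succeq0$, the Schur product theorem gives $0\preceq M\circ F\preceq M\circ I$. As $B\circ F=L\circ F-F\circ F$, we have $-\Phi I\preceq B\circ F\preceq(1+\Phi)I$ on functions supported in $W$. For $i\ge2$ we have $\int_{\mathcal C_i}F(y_1,y_2)=\int_{\mathcal C_{i-2}}\ip{\one_U}{(B\circ F)\one_U}$, so
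\begin{equation}\label{schur}
-\Phi\kappa_{i-1}\le\int_{\mathcal C_i}F(y_1,y_2)\le(1+\Phi)\kappa_{i-1}.
\end{equation}
By symmetry of the tuples it follows, for $i\ge1$, that
\begin{gather*}
\int_{\mathcal C_i}\ip\pi{L\pi}\le\Big(1+\frac\Phi i\Big)\kappa_i+(1+\Phi)\kappa_{i-1},\qquad
\int_{\mathcal C_i}\ip\pi{L\one_U}\ge\kappa_{i+1}-\Phi\kappa_i,\\
\int_{\mathcal C_i}\ip{\one_U}{L\one_U}\le\kappa_{i+2}+\kappa_{i+1}.
\end{gather*}
The Cauchy--Schwarz inequality now yields
\[
\rho_{i+1}+1\ge\frac{\rho_i-2\Phi}{1+\Phi/i+(1+\Phi)/\rho_{i-1}}.
\]
So if $\rho_{i-1},\rho_i\ge\xi>0$, then $\rho_{i+1}\ge\xi/(1+\Phi/i)-5\Phi$. Since $1+\Phi/i\le(1+1/i)^\Phi$, induction gives $\min(\rho_{i-1},\rho_i)\ge i^{-\Phi}\rho_1-5\Phi(i-1)$.
\end{proof}

Choose a uniformly random element of $\mathcal C_{j+1}$. Let $U$ and $\pi$ belong to its first $j$ entries, and put $\psi=\ip\pi{F\pi}$. Then $\mathbb E(1/|U|)=1/\rho_j\le1/r$, and $\mathbb E\psi\le\Phi/j+(1+\Phi)/r$ by (\ref{schur}). Applying (\ref{cs2}) with $g=\pi_U$ gives $\bar e(U)/|U|^2\le2\psi+2/|U|$. Put $\theta=1/(\gamma_0+2)$. As $\Phi+2\le\gamma_0/4$,
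\[
\mathbb E\Big(\frac{\bar e(U)}{\theta|U|^2}+\frac r{3|U|}\Big)\le\frac{2\Phi}{\theta j}+\frac{2(\Phi+2)}{\theta r}+\frac13\le\frac12+\frac16+\frac13=1.
\]
Hence some $U$ satisfies $\theta|U|^2-\bar e(U)\ge\theta(r/3)^2$.

Let $C\subseteq W$ maximize $\theta|C|^2-\bar e(C)$. Then $|C|\ge r/3\ge\gamma_0(\gamma_0+2)$. Deleting a vertex does not increase the value, so $\partial_C\le\theta|C|$ on $C$. Suppose that $y\in C$ and $\partial_C(y)>0$. Lemma \ref{key}, applied to $C\cap N[y]$ and $C\setminus N[y]$, gives
\[
\frac1{\partial_C(y)}\ge\frac2{\gamma_0}-\frac{\theta+1/|C|}{1-\theta}\ge\frac1{\gamma_0}.\qedhere
\]
\end{proof}

\begin{lema}\label{closure}
Let $\gamma_0\ge1$. Suppose that $\partial_C\le\gamma_0$ on $C$, and that $|C|\ge2(\gamma_0+1)\gamma(y)$ for all $y\in X$. Let $Q=\{y:|C\cap N[y]|>|C|/2\}$. Then $C\subseteq Q$, and for all $z\in X$,
\[
\partial_Q(z)\le\gamma(z)\Big(1+\frac2{|C|}\int_Q\gamma\Big).
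\]
If moreover $\gamma\le\gamma_0$ on $X$, then $\partial_Q(z)\le\gamma(z)$.
\end{lema}
\begin{proof}
Clearly $C\subseteq Q$. Let $y\in Q$. Lemma \ref{key}, applied to $C\cap N[y]$ and $C\setminus N[y]$, shows that $|C\setminus N[y]|\le\gamma(y)$, because $2(\gamma_0+1)/|C|\le1/\gamma(y)$.

If $z\in Q$, put $V=Q\setminus N[z]$ and $V'=C\cap N[z]$. Otherwise put $V=Q\cap N[z]$ and $V'=C\setminus N[z]$. In both cases $|V|=\partial_Q(z)$, $|V'|\ge|C|/2$ and $\bar e(V,V')\le\int_V\gamma$. If $V\ne\emptyset$, then Lemma \ref{key} gives
\[
\frac{2\int_V\gamma}{|V||C|}+\frac2{|C|}+\frac1{|V|}\ge\frac2{\gamma(z)}.
\]
Both bounds follow.
\end{proof}

\section{Determining the factors for nearly square grids}\label{square}
In this section $10^5\le n\le m\le1.01n$, so $\phi\le1.01$. A \emph{quasi-clique} is a set $Q$ with $|Q|\ge400$ and $\partial_Q\le13$ on $X$. By (\ref{meet}), distinct quasi-cliques meet in weight at most $26$. By (\ref{hoff}), $|Q|\le m+14$.

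\subsection{The decomposition into factors}
\begin{lema}\label{two}
Every vertex $x$ lies in exactly two quasi-cliques $Q$ and $Q'$. They satisfy $|N[x]\setminus(Q\cup Q')|\le8$ and $|Q|,|Q'|\ge n-23$.
\end{lema}
\begin{proof}
Suppose that $W\subseteq N[x]$ is nonempty and $e(W)\ge0.98n|W|$. Use Proposition \ref{dense} with $\Phi=1.01$, $\gamma_0=12.08$ and $j=57$. Since $j^\Phi<60$, we have $r>1300$. So Lemma \ref{closure} applies, and it gives a quasi-clique that contains $x$ and meets $W$.

By Lemma \ref{diag}, $\tau(x)\ge nk$. Taking $W=N[x]$, we obtain a first quasi-clique $Q$. Next let $a=|Q\cap N[x]|\le m+14$ and $W=N[x]\setminus Q$. Then $|W|=k-a\ge n-15$ and
\[
e(W)\ge nk-a^2-26|W|=(n-26)|W|-a(a-n)\ge0.98n|W|.
\]
This gives a second quasi-clique $Q'$.

Let $U_1,U_2,U_3$ be the parts of $N[x]$ that lie in $Q\setminus Q'$, in $Q'\setminus Q$, and outside $Q\cup Q'$. Then $|U_1|,|U_2|\ge361$. Suppose that $|U_3|\ge8$. The function $g=\sum_i\pi_{U_i}$ has $\ip g{Bg}\le3+6\cdot13/361<3.22$ and $\|g\|^2<0.131$. So (\ref{cs1}) with $\pi=\pi_x$ gives
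\[
3\le\sqrt{2.01\cdot3.351}+\sqrt{1.01\cdot0.131}<2.97,
\]
a contradiction. A third quasi-clique through $x$ would meet $U_3$ in weight at least $400-13-52$, so there is none. Finally, $|Q|\ge k-8-|Q'|\ge n-23$, and likewise for $Q'$.
\end{proof}

Let $Q_1,\dots,Q_p$ be the quasi-cliques. Define $Z:\mathbb R^p\to\mathbb R^X$ by $Za=\sum_ia_i\one_{Q_i}$. Let $Z^*$ be its adjoint, with the standard inner product on $\mathbb R^p$. Let $z_x\in\{0,1\}^p$ be the row of $Z$ at $x$, and put
\[
S=ZZ^*-B,\qquad\text{that is,}\qquad S(x,y)=z_x\cdot z_y-B(x,y).
\]

\begin{lema}\label{factors}
There are a partition of $X$ into sets of weight at most $8/7$, called \emph{factors}, and signs $\sigma_x=\pm1$, such that $S(x,y)=\sigma_x\sigma_y$ if $x$ and $y$ lie in the same factor, and $S(x,y)=0$ otherwise.
\end{lema}
\begin{proof}
We first show that all entries of $F-S$ are less than $1/8$ in absolute value. For a quasi-clique $Q$, put $f_Q=B\pi_Q-\one_Q$. Then $|f_Q|\le13/(n-23)$ pointwise and $\int_X|f_Q|\le k+13$, so $\|f_Q\|^2\le27$. Let $Q$ and $Q'$ be the quasi-cliques through $x$. By Lemma \ref{two}, $\|S\pi_x\|^2\le4\cdot26+26+8<12^2$. For $g=\pi_x-\pi_Q-\pi_{Q'}$ we have
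\[
Lg=(F-S)\pi_x-f_Q-f_{Q'}-F\pi_Q-F\pi_{Q'}.
\]
Hence $\|Lg\|\le24$. Since $L\preceq L^2/n$, every $y$ satisfies
\[
|(Lg)(y)|\le\sqrt{2.01\ip g{Lg}}\le24\sqrt{2.01/n}<0.11.
\]
Also $|f_Q(y)|+|(F\pi_Q)(y)|\le13/(n-23)+\sqrt{1.01/(n-23)}<0.004$, and likewise for $Q'$. So $|F(x,y)-S(x,y)|<1/8$.

It follows that the integer matrix $S$ has entries $0,\pm1$. Its diagonal entries are $1$. Suppose that $S(x,y)=\sigma\ne0$. Then $\|F(\pi_x-\sigma\pi_y)\|^2\le2.02-\frac74=0.27$, so $|F(x,z)-\sigma F(y,z)|<0.53$ for all $z$. By integrality, $S(x,z)=\sigma S(y,z)$. This gives the partition and the signs. For a factor $Y$, let $v_Y$ equal $\sigma_x$ at $x\in Y$ and $0$ elsewhere. Then $|Y|\ge\ip{v_Y}{Fv_Y}\ge\frac78|Y|^2$.
\end{proof}

Thus $S=\sum_Yv_Yv_Y^*$, and its nonzero eigenvalues are the weights of the factors. Two vertices with $z_x=z_y$ lie in the same factor and have the same sign. So $w_{ij}:=|Q_i\cap Q_j|\le8/7$ for $i\ne j$. We put $w_{ii}=0$. Note that $\sum_jw_{ij}=|Q_i|$ and $\sum_i|Q_i|=2mn$.

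\subsection{The order of the factors}
\begin{prp}\label{unit}
We have $k\le\rank Z\le p\le k+1$, and every factor has weight $1$. Moreover, $S-E_{-1}$ is a projection of rank $k$ onto a subspace of $\im Z$, and $E_{-1}Z=0$.
\end{prp}
\begin{proof}
Since $ZZ^*=B+S$ and $0\preceq S\preceq\frac87I$, exactly $k$ eigenvalues of $ZZ^*$ are at least $n-1$, and the others are at most $8/7$. In particular $\rank Z\ge k$.

\begin{claim}
$p\le k+1$.
\end{claim}
\begin{proof}
Write $Z^*Z=D+\Omega$ with $D=\operatorname{diag}(|Q_i|)$ and $\Omega=(w_{ij})$. The matrix $D^{-1/2}\Omega D^{-1/2}$ has eigenvalue $1$. If $p\ge k+2$, it also has two eigenvalues at most $-1+\frac{8}{7(n-23)}<-0.99$, so the sum of the squares of its entries exceeds $2.9$. But this sum is at most $\frac87\cdot2mn/(n-23)^2<2.4$.
\end{proof}

Let $\Psi$ be obtained by applying the function $\lambda\mapsto\min(\lambda,1)$ to $ZZ^*$. Then $0\preceq\Psi\preceq I$ and $\im\Psi=\im Z$.

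\begin{claim}\label{psi}
$\Psi(x,x)\le7/n$ for all $x$, and $\tr(\Psi S)\ge k-\frac14$.
\end{claim}
\begin{proof}
If $p=k+1$, let $a$ be a unit eigenvector for the smallest eigenvalue $\lambda\le8/7$ of $Z^*Z$. Then $(|Q_i|-\lambda)^2a_i^2\le\sum_jw_{ij}^2\le\frac87|Q_i|$, so $a_i^2\le1.2/n$. If $p=k$, put $a=0$. In both cases $\Psi\preceq ZZ^*/(n-1)+(Za)(Za)^*$, which gives the first bound.

At most one eigenvalue of $ZZ^*$ lies in $(0,1)$, and $\lambda(1-\lambda)\le\frac14$. Hence $\tr(\Psi ZZ^*)\ge2mn-\frac14$. On the other hand, $\tr(\Psi B)$ is at most the sum of the positive eigenvalues of $B$, which is $2mn-k$. Subtracting gives the second bound.
\end{proof}

Let $b$ be the number of factors of weight exactly $1$. Let $S_1$ be the projection onto the span of their functions $v_Y$, and put $\rho=\rank(S_1Z)$. The other factors have total weight $mn-b$. Since $\tr(\Psi S_1)\le\rho$, Claim \ref{psi} gives
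\begin{equation}\label{tr}
k-\tfrac14\le\rho+\tfrac8n(mn-b).
\end{equation}

Suppose that $Bg=-g$, that is, $ZZ^*g=(S-I)g$. As $S_1(S-I)=0$, the vector $Z^*g$ lies in $\ker(S_1Z)$, which has dimension $p-\rho$. If $Z^*g=0$, then $g$ lies in $\im S_1\cap\ker Z^*$, which has dimension $b-\rho$. Hence $mn-k\le(p-\rho)+(b-\rho)$, and so
\begin{equation}\label{rk}
mn-b\le2(k-\rho)+1.
\end{equation}
Together, (\ref{tr}) and (\ref{rk}) force $\rho\ge k$, and then $mn-b\le1$. So no factor has weight above $1$, which means that $S\preceq I$. Now $Bg=-g$ implies $\|Z^*g\|^2=\ip g{(S-I)g}\le0$. Thus $\im E_{-1}\subseteq\im S_1\cap\ker Z^*$, and $mn-k\le b-\rho\le b-k$. We conclude that $b=mn$.

So $S$ is a projection of rank $mn$, and $S-E_{-1}$ is a projection of rank $k$. Its image lies in $\im Z$, because $ZZ^*=(B+E_{-1})+(S-E_{-1})$ and $B+E_{-1}\succeq0$.
\end{proof}

\subsection{The two possible structures}
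By Proposition \ref{unit}, the matrix $(I-S)Z$ has rank $\rank Z-k\le1$, and its image lies in $\im Z$. Let $H$ be the graph on $\{1,\dots,p\}$ in which $i\sim j$ when $w_{ij}>0$. Call a factor \emph{pure} if $z_x$ is constant on it, and \emph{mixed} otherwise. A pure factor has constant sign and equals some $Q_i\cap Q_j$. We use three observations.
\begin{itemize}
\item[(a)] If $x$ and $y$ lie in one factor, then the rows of $SZ$ at $x$ and $y$ agree after multiplication by $\sigma_x$ and $\sigma_y$. So $\sigma_xz_x-\sigma_yz_y$ is the same combination of the rows of $(I-S)Z$ at $x$ and $y$.
\item[(b)] If $Q_i\cap Q_j$ meets a factor of constant sign, then $|Q_i|+|Q_j|=m+n$. This follows from $B\one=k\one$.
\item[(c)] If all factors have constant sign, then adjacent vertices of $G$ share a quasi-clique, so $H$ is connected.
\end{itemize}

\begin{prp}\label{case1}
If $\rank Z=k$, then $G$ is the $s$-clique extension of the $(m\times n)$-grid, or $m>n$ and $G$ is as in Theorem $\ref{main2}(ii)$.
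\end{prp}
\begin{proof}
Here $(I-S)Z=0$, so all factors are pure by (a). Hence $G$ is the $s$-clique extension of the line graph of $H$. The graph $H$ is connected and has $mn$ edges, and by (b) the valencies at the ends of an edge add up to $m+n$.

If $H$ is bipartite, then $p=\rank Z+1=m+n$. So $H$ is complete bipartite, and therefore $H=K_{m,n}$.

Otherwise $H$ is regular of valency $(m+n)/2$ on $p=m+n-1$ vertices. Counting edges gives $(m-n)^2=m+n$, so $(m,n)=(2u^2+u,2u^2-u)$ for some integer $u\ge1$. By the spectrum of its line graph, the adjacency matrix $A_H$ has eigenvalues $2u^2$ and $\pm u$. So $A_H^2=u^2(I+J)$, as required.
\end{proof}

\begin{prp}\label{case2}
If $\rank Z=k+1$, then $m=n$ and $G\cong G_h(s,n-1)$ for some $h$.
\end{prp}
\begin{proof}
Now $p=m+n$ and $Z$ is injective. Write $(I-S)Z=gc^T$ with $c\ne0$ and $g=Za\ne0$. Then $Sg=0$ and $Z^*g=\|g\|^2c$. On $Q_i\cap Q_j$ the function $g$ equals $a_i+a_j$. As $Sg=0$,
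\begin{equation}\label{pure}
a_i+a_j=0\quad\text{whenever $Q_i\cap Q_j$ is a pure factor.}
\end{equation}
So there is a mixed factor. Let $x$ and $y$ lie in one factor, with $z_x\ne z_y$. Since $z_x\cdot z_y-\sigma_x\sigma_y\in\{0,1\}$, they share one quasi-clique if $\sigma_x=\sigma_y$, and none otherwise. By (a), $c$ is proportional to $z_x-z_y$ in the first case and to $z_x+z_y$ in the second.

\begin{claim}
All factors have constant sign.
\end{claim}
\begin{proof}
Otherwise $c$ is a multiple of the characteristic vector of a $4$-set $T$, and only the $Q_l$ with $l\in T$ meet mixed factors. So for $i\notin T$, the set $Q_i$ is a union of pure factors, and $i$ has valency $|Q_i|$ in $H$.

Every vertex of $H$ has valency at least $n-23$. By (\ref{pure}) we can therefore find adjacent $i,j\notin T$ with $a_i=-a_j\ne0$, and we scale so that $a_i=1$. Then $a=-1$ on the $|Q_i|$ neighbors of $i$, and $a=1$ on the $|Q_j|$ neighbors of $j$. By (b), these two sets partition $\{1,\dots,p\}$.

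The entry $(Z^*g)_l=\sum_{l'}w_{ll'}(a_l+a_{l'})$ is zero or has the sign of $a_l$. Since $Z^*g=\|g\|^2c$, the vector $a$ is constant on $T$. By symmetry we may assume that $a=1$ on $T$.

Let $l\in T$. Then $l\sim j$, so $|Q_l|=|Q_i|$ by (b). Any neighbor $l'$ of $i$ lies outside $T$, has valency $|Q_j|$ by (b), and has only neighbors with $a=1$. Hence $l'\sim l$. So $Q_l$ contains $|Q_i|$ pure factors, and these exhaust it. This leaves no room for a mixed factor, a contradiction.
\end{proof}

By (c), $H$ is connected. It is not bipartite, since $Z$ is injective. So (b) shows that all $|Q_i|$ equal $(m+n)/2$. Then $2mn=(m+n)^2/2$, and so $m=n$.

After renumbering, $c$ is proportional to $(1,-1,0,\dots,0)$. Every mixed factor has the form $Q_i\cap(Q_1\cup Q_2)$ with $i\ge3$. By (a), $g$ is not constant on such a factor, so $a_1\ne a_2$. By (\ref{pure}), $Q_i\cap Q_1$ and $Q_i\cap Q_2$ cannot both be pure factors. Hence $w_{i1}+w_{i2}\le1$ for $i\ge3$, and
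\[
2n=|Q_1|+|Q_2|=2w_{12}+\sum_{i\ge3}(w_{i1}+w_{i2})\le2+(2n-2).
\]
So equality holds throughout. Thus $Q_1\cap Q_2$ and all sets $Q_i\cap(Q_1\cup Q_2)$, $i\ge3$, are factors. We may scale so that $a_1=1$ and $a_2=-1$. As $g$ has mean zero on each factor,
\begin{equation}\label{wi}
w_{i1}=(1-a_i)/2,\qquad w_{i2}=(1+a_i)/2\qquad(i\ge3).
\end{equation}

The subgraph $H'$ of $H$ on $\{3,\dots,2n\}$ is $(n-1)$-regular, and its edges correspond to pure factors. We show that it has a bipartite component. If $a_i\ne0$ for some $i\ge3$, this follows from (\ref{pure}). Otherwise $w_{i1}=w_{i2}=\frac12$ for all $i\ge3$. Let $v$ be an eigenvector of $H'$ with eigenvalue $\lambda<0$, extended by $v_1=v_2=0$. Then $\sum_iv_i=0$, so $Z^*Zv=(n+\lambda)v$. Also $Zv$ is constant on factors. Hence $BZv=(n-1+\lambda)Zv$, and the spectrum of $B$ forces $\lambda=1-n$. So again there is a bipartite component.

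Having only $2n-2$ vertices, $H'$ must be $K_{n-1,n-1}$. By (\ref{pure}) and (\ref{wi}), there is an integer $h$ such that $w_{i1}=h/s$ on one side and $w_{i1}=1-h/s$ on the other. Identify the two sides with the rows and the columns $1,\dots,n-1$ of the grid, and $Q_1\cap Q_2$ with the triples $(0,0,i)$. Then $B=ZZ^*-S$ describes $G_h(s,n-1)$.
\end{proof}

\section{The order of quasi-cliques for oblong grids}\label{oblong}
In this section $m\ge1.01n$, and $n$ exceeds a sufficiently large absolute constant. All implied constants are absolute, and $\epsilon=10^{-4}$. The function $\phi$ need no longer be bounded, but $\gamma\le12m/n$.

\subsection{Long quasi-cliques}
\begin{lema}\label{long}
There is an absolute constant $c_0$ such that every vertex $x$ with $\phi(x)\le1.005$ lies in a set $Q$ with $|Q|\ge n+\epsilon m$ and $\partial_Q\le c_0\gamma$ on $X$.
\end{lema}
\begin{proof}
Let $\Phi=4/\epsilon$. By Lemma \ref{diag}$(iii)$, the vertices of $N[x]$ with $\phi>\Phi$ have weight at most $\epsilon m$. We cover the other vertices of $N[x]$ greedily.

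Suppose that the uncovered ones form a set $W$ with $|W|\ge\epsilon m$. By (\ref{cs2}) with $\pi=\pi_x$ and $g=\pi_W$, we have $e(W)/|W|\ge|W|/4-2$. Proposition \ref{dense} gives a set $C\subseteq W$ with $|C|=\Omega(m)$, and Lemma \ref{closure} gives a set $Q\supseteq C\cup\{x\}$. By Lemma \ref{diag}$(iii)$,
\[
\int_Q\gamma\le\frac2{|C|}\int_C\Big(\int_{N[z]}\gamma\Big)dz=O(m).
\]
Hence $\partial_Q\le c_0\gamma=O(m/n)$ for an absolute constant $c_0$.

After $O(1)$ steps, the sets obtained cover $N[x]$ up to weight $2\epsilon m$. By (\ref{meet}), they meet pairwise in weight $O(m/n)$. Suppose that they all have weight less than $n+\epsilon m$. A vertex lying in exactly one of them is joined to weight at most $n+3\epsilon m+O(m/n)$ in $N[x]$. The remaining vertices of $N[x]$ have weight at most $2\epsilon m+O(m/n)$. So $\tau(x)\le nk+11\epsilon m^2$. But Lemma \ref{diag}$(i)$ gives $\tau(x)\ge nk+m^2-1.005mn\ge nk+40\epsilon m^2$, a contradiction.
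\end{proof}

We call a set $Q$ with $|Q|\ge n+\epsilon m$ and $\partial_Q\le c_0\gamma$ on $X$ a \emph{long quasi-clique}. For such a set put $\mu=m-|Q|$, and put $\zeta=\mu+\partial_Q$ on $Q$. Thus $|Q\cap N[y]|=m-\zeta(y)$ for $y\in Q$. By (\ref{hoff}), $\int_Q\zeta\ge\mu|Q|/m$. Therefore
\begin{equation}\label{neg}
\mu<0\quad\Longrightarrow\quad\int_Q|\mu|\le2\int_Q\partial_Q\quad\text{and}\quad\int_Q\zeta\ge-\frac2m\int_Q\partial_Q.
\end{equation}

\begin{lema}\label{order}
A long quasi-clique $Q$ has weight $m+O(1)$, and $\phi=O(1)$ on $Q$. Distinct long quasi-cliques are disjoint.
\end{lema}
\begin{proof}
Let $d=B\one_Q$. Since $(B-(m-1)I)(B-(n-1)I)\succeq0$,
\[
\int_Q(\zeta-1)(d-n+1)\le\int_{X\setminus Q}d^2\le O(m/n)\int_{X\setminus Q}d=O(m/n)\int_Q(n+\zeta-1).
\]
On $Q$ we have $d-n+1\ge\epsilon m/2$. If $\mu\ge1$, then $\zeta\ge1$ on $Q$, and it follows that $\zeta$ has mean $O(1)$. So in any case $\mu\le O(1)$.

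Let $y\in Q$ maximize $\phi$ on $Q$. Then $\tau(y)\ge e(Q\cap N[y])\ge m^2-O(m\gamma(y))$. By Lemma \ref{diag}$(i)$,
\[
(m-1)(n-1)(\phi(y)-1)\le n^2+O(m\gamma(y)),
\]
so $\phi(y)=O(1)$. Thus $\partial_Q=O(1)$ on $Q$, and (\ref{neg}) gives $|\mu|=O(1)$. Finally, by (\ref{meet}), a vertex in two long quasi-cliques would be joined to weight $2m-O(m/n)>k$.
\end{proof}

\subsection{Recovering the grid}
\begin{prp}\label{case3}
The graph $G$ is the $s$-clique extension of the $(m\times n)$-grid.
\end{prp}
\begin{proof}
Let $Q_1,\dots,Q_q$ be the long quasi-cliques, let $X_0$ be their union, and let $X'=X\setminus X_0$. By Lemma \ref{long}, $\phi>1.005$ on $X'$. As $\phi$ has mean $1$, we get $q=\Theta(n)$.

For $y\in Q_i$, let $\mu(y)=\mu_i=m-|Q_i|$, $\partial(y)=\partial_{Q_i}(y)$ and $\zeta(y)=\mu(y)+\partial(y)$. Let $W(y)=N[y]\setminus Q_i$, so that $|W(y)|=n-1+\zeta(y)$. For $y\notin Q_j$, put
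\[
U_j(y)=N[y]\cap Q_j,\qquad d_j(y)=|U_j(y)|,\qquad\eta_j(y)=d_j(y)-1.
\]
For $y\in Q_j$ put $\eta_j(y)=0$. By Lemma \ref{order}, the functions $\mu$, $\partial$, $d_j$ and $\eta_j$ are $O(1)$ on $X_0$. We measure the distance of $G$ from the grid by
\[
\mathcal D=\int_{X_0}(|\mu|+\partial)+n\int_{X'}\phi,\qquad
\mathcal E=\int_{X_0}\bar e(W(y))\,dy,\qquad
\mathcal V=\int_{X_0}\sum_j|\eta_j|.
\]

\begin{claim}\label{cA}
$m\mathcal D+\mathcal E=O(\mathcal V)$.
\end{claim}
\begin{proof}
Let $y\in Q_i$. Splitting $N[y]$ into $Q_i\cap N[y]$ and $W(y)$, and using $e(Q_i\cap N[y],W(y))\le\int_{W(y)}d_i$, we obtain
\begin{equation}\label{tri}
\tau(y)-\tau_0\le-2(m-n)\zeta+2\zeta^2-\bar e(Q_i\cap N[y])-\bar e(W(y))+2\int_{W(y)}\eta_i.
\end{equation}
Any two vertices of $Q_i$ are both joined to at least half of $Q_i$. So $\int_{Q_i}\bar e(Q_i\cap N[y])\,dy=\Omega(m)\int_{Q_i}\partial$. Also $\zeta^2=O(|\mu|+\partial)$ and $m-n\ge m/101$. Hence the first three terms on the right of (\ref{tri}) have integral at most $-\Omega(m)\int_{Q_i}(|\mu|+\partial)$ over $Q_i$. This is immediate if $\mu_i\ge0$, and follows from (\ref{neg}) otherwise.

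On $X'$ we have $d_i=O(\phi)$ and $\sum_id_i\le k$. So the integral over $X_0$ of the last term of (\ref{tri}) is
\[
2\sum_i\int_{X\setminus Q_i}d_i\eta_i\le O(\mathcal V)+O(m)\int_{X'}\phi\le O(\mathcal V+m\mathcal D/n).
\]
Finally, $\tau-\tau_0\le-\Omega(mn)\phi$ on $X'$ by Lemma \ref{diag}$(i)$. The claim now follows from $\int_X(\tau-\tau_0)=0$.
\end{proof}

\begin{claim}\label{cB}
$\mathcal V=O\big((m\mathcal D+\mathcal E)/n\big)$.
\end{claim}
\begin{proof}
Fix $y\in Q_i$, let $j$ and $l$ be distinct indices other than $i$, and omit the argument $y$. We first show that
\begin{equation}\label{pair}
d_l\eta_j+d_j\eta_l\le\beta_{jl}+\beta_{lj},
\end{equation}
where
\[
\beta_{jl}=\bar e(U_j,U_l)+\frac{2d_l}{|Q_j|}\int_{U_j}\partial+\frac{2d_l}{|Q_l|}\int_{U_j}|\eta_l|+\frac{d_jd_l}{|Q_j||Q_l|}\int_{Q_j}|\eta_l|.
\]
This is trivial if $d_jd_l=0$. Otherwise put $g_j=\pi_{U_j}-\pi_{Q_j}$, and define $g_l$ likewise. As $g_j$ has mean zero,
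\[
\|g_j\|^2=\frac1{d_j}-\frac1{|Q_j|},\qquad
\ip{g_j}{Bg_j}=-\ip{g_j}{(J-B)g_j}\le\frac2{d_j|Q_j|}\int_{U_j}\partial.
\]
Moreover $\ip{\pi_{U_j}}{B\pi_{U_l}}=1-\bar e(U_j,U_l)/(d_jd_l)$, and
\[
\ip{\pi_V}{B\pi_{Q_l}}=\frac1{|Q_l|}\Big(1+\frac1{|V|}\int_V\eta_l\Big)\qquad\text{for }V=U_j\text{ and }V=Q_j.
\]
Expand $\ip{g_j-g_l}{(B+I)(g_j-g_l)}\ge0$, writing $2\ip{\pi_{Q_j}}{B\pi_{Q_l}}$ as the sum of its two symmetric expressions. The terms $1/|Q_j|$ and $1/|Q_l|$ cancel, and multiplying by $d_jd_l$ gives (\ref{pair}).

Put $\beta(y)=\sum_{j,l}\beta_{jl}$. A vertex $z\in Q_j$ belongs to $U_j(y)$ only for $y\in W(z)$, and $|W(z)|=O(n)$. Integrating the four terms of $\beta_{jl}$ in turn therefore gives
\begin{equation}\label{beta}
\int_{X_0}\beta\le\mathcal E+O(n\mathcal D+\mathcal V).
\end{equation}

Let $\eta^+$ and $\eta^-$ be the sums of the positive and of the negative parts of the numbers $\eta_j(y)$, and let $\nu$ of these numbers be positive. Summing (\ref{pair}) over the pairs with $\eta_j,\eta_l>0$ gives $(\nu-1)\eta^+\le\beta$. If $\eta_j>0\ge\eta_l$, the left side of (\ref{pair}) is at least $\eta_j-O(|\eta_l|)$. Summing over these pairs gives $(q-1-\nu)\eta^+\le\beta+O(\nu\eta^-)$. Since $\eta^-\le\eta^++|\sum_j\eta_j|$, the two inequalities imply that
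\[
(q-1)\eta^+=O\Big(\beta+\eta^++q\Big|\sum_j\eta_j\Big|\Big).
\]
As $q=\Theta(n)$ is large, it follows that
\begin{equation}\label{abs}
\sum_j|\eta_j|=O\Big(\frac\beta n+\Big|\sum_j\eta_j\Big|\Big).
\end{equation}
Finally, $\sum_j\eta_j(y)=n-q+\zeta(y)-|N[y]\cap X'|$ and $m(q-n)=\sum_i\mu_i-|X'|$. Hence
\[
\int_{X_0}\Big|\sum_j\eta_j\Big|\le n\sum_i|\mu_i|+\int_{X_0}|\zeta|+(n+k)|X'|=O(m\mathcal D/n).
\]
Integrating (\ref{abs}) and using (\ref{beta}) proves the claim.
\end{proof}

For large $n$, Claims \ref{cA} and \ref{cB} force $\mathcal D=\mathcal E=\mathcal V=0$. So $X$ is partitioned into $n$ cliques $Q_i$ of weight $m$, every $U_j(y)$ has weight $1$, and every $W(y)$ is a clique.

Let $y\in Q_1$ and $z\in U_2(y)$. Comparing weights gives $U_j(z)=U_j(y)$ for $j\ge3$. So $U_1(z)$ is completely joined to $U_j(y)$ for $j\ge3$. It is also completely joined to $U_2(y)$, since both sets lie in $W(w)$ for $w\in U_3(y)$. Thus $K=U_1(z)\cup W(y)$ is a clique meeting each $Q_i$ in weight $1$, and $W(w)=K\setminus Q_i$ for all $w\in K\cap Q_i$. The cliques $K$ therefore partition $X$ and contain all edges between different $Q_i$. They are the columns of the grid, and the $Q_i$ are its rows.
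\end{proof}

\section{Finishing the proofs of Theorems \ref{main} and \ref{main2}}\label{finish}
\begin{proof}[Proof of Theorem \ref{main}]
The first statement is Proposition \ref{examples}. The second follows from Propositions \ref{unit}, \ref{case1} and \ref{case2} with $m=n=t+1$, together with $G_h\cong G_{s-h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Necessity follows from Propositions \ref{unit}, \ref{case1} and \ref{case2} if $m\le1.01n$, and from Proposition \ref{case3} otherwise. Conversely, a strongly regular graph as in $(ii)$ has spectrum $\{(2u^2)^1,u^{n-1},(-u)^{m-1}\}$. So its line graph is cospectral with the $(m\times n)$-grid, and the same holds for their $s$-clique extensions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ds}]
The case $s=1$ is Shrikhande's theorem \cite{Sh}, and the case $s,t\ge2$ follows from Proposition \ref{examples}. Let $t=1$. The complement of a graph with spectrum (\ref{spec}) is $s$-regular on $4s$ vertices and has both $s$ and $-s$ as double eigenvalues. So it has two bipartite components, and it must be $2K_{s,s}$.
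\end{proof}

\begin{remark}
Some restriction on $t$ is needed in the classification in Theorem \ref{main}: for $t=3$, the $s$-clique extension of the Shrikhande graph is a further example. We do not expect $10^5$ to be close to the true threshold, and we have not determined whether the classification holds for all $t\ge4$. The constant $n_0$ in Theorem \ref{main2} is effective, but we have not computed it.
\end{remark}

\end{document}
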